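\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\O{\mathcal O}
\def\B{\mathcal B}
\def\g{\mathfrak g}
\def\kk{\mathfrak k}
\def\hl{\hat\ell}
\def\rk{\operatorname{rk}}
\def\pr{\operatorname{pr}}
\def\codim{\operatorname{codim}}

\title{A dimension formula for orbits in symmetric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K_1$, $K_2$ be symmetric subgroups of a semisimple algebraic group over an algebraically closed field of characteristic not $2$. We prove that some $K_1$-orbit and some $K_2$-orbit in the flag variety meet transversally in finitely many orbits of $K_1\cap K_2$. We obtain a formula, in terms of the Weyl group, for the dimension of every double coset.
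\end{abstract}

\section{Introduction}

Let $G$ be a connected reductive algebraic group over an algebraically closed field $k$, with Borel subgroup $B$ and Weyl group $W$. A spherical conjugacy class $\O$ meets a certain Bruhat cell $BwB$ in a single $B$-orbit, and $\dim\O=\ell(w)+\rk(1-w)$. This \emph{dimension formula} was proved in \cite{CCC} over $\mathbb C$, in \cite{Ca} in good odd characteristic, and by Costantini \cite{Co} in general, by classifying the classes. In this paper we prove a theorem of the same kind for every orbit, spherical or not, of a symmetric subgroup on a symmetric variety.

Let $K$ be the fixed subgroup of an involution of $G$, in characteristic not $2$. The Bruhat cells are replaced by pairs $(Q_1,Q_2)$ of $K$-orbits in $G/B$. We show that for every $g\in G$ there is a pair such that $Q_1$ and $gQ_2$ meet transversally, in a non-empty finite union of orbits of $K\cap gKg^{-1}$. Moreover
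$$
\dim KgK/K=\tfrac12\bigl(\hl(w)+\rk(1-w)\bigr).
$$
Here $w\in W$ is the product of the involutions attached to $Q_1$ and $Q_2$, and $\hl(w)$ is a sum over the roots, defined in (\ref{hl}). It equals $\ell(w)$ for the elements attached to spherical classes. The result holds more generally for two unrelated involutions, see Theorem \ref{main}. Over $\mathbb C$ it applies in particular to every real nilpotent orbit, through the Kostant--Sekiguchi correspondence.

The closest earlier work concerns conjugacy classes, that is, the symmetric variety $(G\times G)/G$. Steinberg's cross-section \cite{St65} deals with the regular classes. Lusztig \cite{L11} obtained all unipotent classes from Bruhat cells, and the corresponding transversal slices were constructed by He and Lusztig \cite{HL}, Sevostyanov \cite{Se}, Malten \cite{Mal} and Duan \cite{Du}. The proofs that all classes are reached rest on the classification of unipotent classes, with computer calculations in the exceptional types. For general symmetric varieties, the double cosets were studied by invariant theory and Jordan decomposition in \cite{Ri}, \cite{Mat}, \cite{HS}. The varieties $Q_1\cap gQ_2$ are examined in \cite[\S4]{L09}, where Lusztig shows that punctured elliptic curves occur already for $GL_3/SO_3$. We know of no earlier result which reaches all double cosets.

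Our proof uses no classification. We produce $w$ from the angles between the fixed sets of two involutions in a Bruhat--Tits building. As a by-product we get a geometric proof, in any characteristic, that $G$ has finitely many unipotent classes. The use of the invariant planes of a Weyl group element, ordered by their angles, comes from \cite{Se} and \cite{HN}. The link between the angle of two convex sets and the speed of alternating projections is classical in Hilbert space; for CAT(0) spaces see \cite{BSS}.

\section{Preliminaries}

We write $p$ for the characteristic of $k$. Let $\tilde G$ be a linear algebraic group whose identity component $G$ is reductive, and let $G'$ be the derived group of $G$. Gothic letters denote Lie algebras, and $g.x=gxg^{-1}$. Fix a maximal torus $T\leq B$, with root system $\Phi$. Let $\tilde N$ be the normalizer of $T$ in $\tilde G$, and put $\tilde W=\tilde N/T$.

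The space $E=X_*(T)\otimes\mathbb R$ is given a $\tilde W$-invariant scalar product. We have $E=E'\oplus E^c$, where $E'$ is spanned by the coroots and $E^c$ is annihilated by the roots. For a Levi subgroup $L\geq T$ we write $\Phi_L$, $E'_L$, $E^c_L$. For $\mu\in E$, $P_\mu=L_\mu U_\mu$ is the parabolic subgroup whose roots are the $\alpha$ with $\alpha(\mu)\geq0$.

Let $w\in\tilde W$. For $\theta\in(0,\pi]\cup\{2\pi\}$ put $E_\theta=\ker(w+w^{-1}-2\cos\theta)$. The $\theta$ with $E_\theta\neq0$ are the \emph{angles} of $w$; thus fixed vectors have angle $2\pi$. For $\alpha\in\Phi$ let $\theta_w(\alpha)$ be the least $\theta$ such that $\alpha$ is non-zero on $E_\theta$, and put
\begin{equation}\label{hl}
\hl(w)=\sum_{\alpha\in\Phi}\Bigl(1-\frac{\theta_w(\alpha)}{2\pi}\Bigr).
\end{equation}
This is a class function. If $w^2=1$, it is the number of positive roots not fixed by $w$.

\medskip
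Let $X_1$, $X_2$ be $G$-conjugacy classes of elements of $\tilde G$ with square $1$, and let $G$ act diagonally on $X=X_1\times X_2$. Throughout we assume:

\medskip
\noindent(H)\quad \emph{either $p\neq2$, or $G=G_1\times G_2$ and all elements of $X_1$ and $X_2$ interchange the two factors.}
\medskip

The following facts are immediate in the second case. For $p\neq2$ see \cite[9.1, 9.2]{Bo}, \cite[7.5]{St68}, \cite{Ri}, \cite{Sp}. Let $x_i\in X_i$.
\begin{itemize}
\item[(I1)] $X_i$ is closed. It has finitely many $B$-orbits, and each of them meets $\tilde N$.
\item[(I2)] Let $H\leq G$ be $x_i$-stable and generated by root subgroups relative to some maximal torus, possibly together with that torus. Then $H$ has an $x_i$-stable maximal torus, and $C_H(x_i)$ has Lie algebra $\mathfrak h^{x_i}=(1+x_i)\mathfrak h$.
\item[(I3)] The centralizer in $G'$ of a maximal torus of $C_{G'}(x_i)$ is a maximal torus of $G'$.
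\end{itemize}
By (I2), applied to $H\cap x_iHx_i^{-1}$, the orbit maps of a parabolic subgroup $H$, or of its unipotent radical, on $X_i$ are separable.

A \emph{cell} is a product $v=v_1\times v_2$ of $B$-orbits $v_i\subseteq X_i$. If $w_i\in\tilde W$ is the image of an element of $v_i\cap\tilde N$, then $v_i\subseteq Bw_iB$ and $w_i^2=1$. We put $w(v)=w_2w_1$.

Let $P$ be a parabolic subgroup and $\Omega\subseteq X$ a product of two $P$-orbits. We call $\Omega$ \emph{transversal} if the action map $G\times\Omega\to X$ is smooth. Writing $\kk_i=\g^{x_i}$, this means that
\begin{equation}\label{trans}
\g=\kk_1+\kk_2+\mathfrak p\qquad\text{for all }(x_1,x_2)\in\Omega.
\end{equation}
In this case $G.\Omega$ is open. If a $G$-orbit $\O$ meets $\Omega$, then $\O\cap\Omega$ has pure codimension $\codim_X\O$ in $\Omega$.

\medskip
Let $F=k((t^{\mathbb R}))$ be the field of Hahn series, with valuation ring $R$. It is algebraically closed and spherically complete. A regular function on a $k$-variety $S$ which is non-constant on some component takes the value $t^{-1}$ on $S(F)$. Hence
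\begin{equation}\label{bounded}
f\in k[S],\quad f(S(F))\subseteq R\quad\Longrightarrow\quad f(S(k))\text{ is finite}.
\end{equation}

Let $\B$ be the Bruhat--Tits building of $G'$ over $F$. We identify the apartment of $T$ with $E'$, with origin $o$. The group $\tilde G(F)$ acts by isometries on $\B\times E^c$, and the stabilizer of $o$ is $\tilde G(R)$. We identify $\B$ with $\B\times\{0\}$. Since the value group is $\mathbb R$, $G'(F)$ is transitive on $\B$, and $G(F)$ is transitive on $\B\times E^c$. We use the following standard facts \cite[\S7]{BT}, \cite[\S4]{KL}, \cite{MSSS}.
\begin{itemize}
\item[(B1)] $\B$ is a complete CAT(0) space.
\item[(B2)] The space of directions at $o$ is the spherical building $\Delta$ of $G$ over $k$, on which $\tilde G(R)$ acts by reduction. Two segments from $o$ with the same direction share an initial segment. The convex set $G(k).E'\subseteq\B$ is the cone over $\Delta$, and $P_\mu$ is the stabilizer of $\mu\in E'$ in $G(k)$.
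\item[(B3)] Let $\mu\in E'$ and $L=L_\mu$. Then $\B_L=\B\cap L(F).o$ is closed and convex, and is the metric product of $E'\cap E^c_L$ with the building of $L'$. Each $U_\mu(F)$-orbit in $\B$ meets $\B_L$ exactly once. Given $u\in U_\mu(F)$ and $z\in\B_L$, $u$ fixes $z+s\mu$ for all large $s$.
\end{itemize}

If $x=(x_1,x_2)\in X(F)$ stabilizes $\B$, we denote by $M_i$ the fixed set of $x_i$ in $\B$, and put $M=M_1\cap M_2$. These sets are closed and convex. Let $\pr_i(q)$ be the midpoint of $q$ and $x_iq$. The CAT(0) inequality gives
\begin{equation}\label{pyth}
d(a,q)^2\geq d(a,\pr_iq)^2+d(q,\pr_iq)^2\qquad(a\in M_i),
\end{equation}
so $\pr_i$ is the nearest point projection onto $M_i$. An \emph{alternating sequence} for $x$ is obtained from a point of $M_1$ by applying $\pr_2,\pr_1,\pr_2,\ldots$ in turn.

\section{The dimension formula}

\begin{theorem}\label{main}
For every $G$-orbit $\O$ in $X$ there is a transversal cell $v$ such that:
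\begin{itemize}
\item[(a)] $\O\cap v$ is a non-empty finite union of $B$-orbits;
\item[(b)] every $G$-orbit which meets $v$ has dimension at least $\dim\O$;
\item[(c)] $2\dim\O=\dim X+\hl(w)+\rk(1-w)$, where $w=w(v)$.
\end{itemize}
\end{theorem}

The same induction will give the following.

\begin{theorem}\label{finite}
Every fibre of $X\to X/\!/G$ consists of finitely many orbits.
\end{theorem}

\noindent Strategy of the proof. A plane in $E'$ on which two involutions act as reflections determines a parabolic subgroup $P=LU$, and a transversal product $\Omega$ of $P$-orbits. There is a map from $\Omega$ to the analogue of $X$ for $L$. Among such products meeting $\O$, we take one for which the angle between the mirrors is as small as possible. Minimality gives an inequality in $\B$ (Proposition \ref{angle}). The inequality prevents $\O\cap\Omega$ from going to infinity modulo $P$, and so forces it to be a finite union of $P$-orbits (Proposition \ref{rigid}). We then pass to $L$.

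\subsection{Principal data}

A \emph{principal datum} of angle $\phi\in(0,\pi/2]$ consists of a point $(n_1,n_2)\in X$ with $n_i\in\tilde N$, and a unit vector $\xi_1\in E'$ such that
$$
\pr_1\xi_1=\xi_1,\qquad \pr_1\pr_2\xi_1=c^2\xi_1,\qquad c=\cos\phi.
$$
Here $\pr_i=\frac12(1+n_i)$ on $E$. We also allow the same definition with the indices $1$, $2$ exchanged. Put
$$
\xi_2=\pr_2\xi_1,\qquad\eta_1=\xi_2-c^2\xi_1,\qquad\eta_2=\xi_1-\xi_2.
$$
Then $|\xi_2|=c$, $n_i\eta_i=-\eta_i$, and
\begin{equation}\label{eta}
(1-c^2)\xi_1=\eta_1+\eta_2,\qquad(1-c^2)\xi_2=\eta_1+c^2\eta_2.
\end{equation}
The span $\Pi$ of $\xi_1,\xi_2$ is stable under $n_1$ and $n_2$. If $c>0$ it is a plane, which $n_2n_1$ rotates by $2\phi$. If $c=0$ it is a line, on which $n_1=1$ and $n_2=-1$.

Let $\lambda=\xi_1+\varepsilon\xi_2$, with $\varepsilon>0$ small and generic. Then $U_{\xi_1}\leq U_\lambda$, and distinct weights of $\Pi$ on $\g$ take distinct values at $\lambda$. Write $P=LU$ for $P_\lambda=L_\lambda U_\lambda$. The roots of $L$ are those vanishing on $\Pi$, and $L\neq G$. Let $V$ be generated by the root subgroups for the $\alpha\notin\Phi_L$ with $\alpha(\eta_1)\geq0$ and $\alpha(\eta_2)\geq0$. By (\ref{eta}),
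\begin{equation}\label{V}
V\leq U_{\xi_1},\qquad\text{and}\qquad V\leq U_{\xi_2}\ \text{ if }c>0.
\end{equation}

We put
$$
\Omega=P.n_1\times P.n_2,\qquad Y=L.n_1\times L.n_2.
$$
Then $Y$ is a variety of the same kind as $X$, for the group $N_{\tilde G}(L)$, and it satisfies (H). If $(y_1,y_2)\in Y$, then $y_i$ acts on $E^c_L\supseteq\Pi$ as $n_i$ does. Since $C_P(n_i)=C_L(n_i)C_U(n_i)$, there is a $P$-equivariant morphism
$$
\rho:\Omega\to Y,\qquad\rho^{-1}(y)=U.y_1\times U.y_2.
$$
Its fibres are closed in $X$, being products of orbits of a unipotent group.

\begin{lemma}\label{normal}
Let $y\in Y$. Then $U$ acts freely on $\rho^{-1}(y)$, and every orbit contains a point $(u.y_1,y_2)$ with $u\in V$. The orbits are the fibres of a morphism from $\rho^{-1}(y)$ to an affine variety.
\end{lemma}

\begin{lemma}\label{count}
Let $N=|\Phi\setminus\Phi_L|=2\dim U$, and let $\ell_i$ be the number of roots with $\alpha(\lambda)>0>\alpha(n_i\lambda)$. Then
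$$
\ell_1+\ell_2=N\phi/\pi,\qquad 2\dim\Omega=\dim X+\dim Y+N\phi/\pi.
$$
\end{lemma}

Both lemmas are proved in the Appendix. Lemma \ref{normal} also applies over $F$.

\begin{lemma}\label{induce}
The variety $\Omega$ is transversal. If $v_L$ is a transversal cell of $Y$ for a Borel subgroup $B_L\geq T$ of $L$, then $v=\rho^{-1}(v_L)$ is a transversal cell of $X$ for $B_LU$, and $w(v)=w(v_L)$.
\end{lemma}

\begin{proof}
It is enough to check (\ref{trans}) at $x=(u.y_1,y_2)$ with $u\in V$. Suppose that $0\neq\zeta\in\g^*$ vanishes on $\kk_1+\kk_2+\mathfrak p$. By (I2), $x_i\zeta=-\zeta$.

For $\mu\in\Pi$, let $m(\mu)$ be the minimum of $\chi(\mu)$ over the weights $\chi$ of $\Pi$ occurring in $\zeta$. Define $m'$ in the same way for $u^{-1}\zeta$. These functions are concave and positively homogeneous. Moreover $m$ is $n_2$-invariant and $m'$ is $n_1$-invariant. Therefore
$$
m(\pr_2\mu)\geq m(\mu),\qquad m'(\pr_1\mu)\geq m'(\mu).
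$$
If $\mu$ is a non-negative combination of $\xi_1$ and $\xi_2$, then $u\in P_\mu$, so $m(\mu)=m'(\mu)$.

Since $\zeta$ vanishes on $\mathfrak p$, we have $m(\lambda)>0$. As $\pr_1\lambda$ is a positive multiple of $\xi_1$, we get $m(\xi_1)>0$. But
$$
c^2m(\xi_1)=m(\pr_1\xi_2)\geq m(\xi_2)=m(\pr_2\xi_1)\geq m(\xi_1),
$$
a contradiction. Hence $\Omega$ is transversal.

Clearly $v$ is a cell containing $v_L$, so $w(v)=w(v_L)$. Let $x=(u_1.y_1,u_2.y_2)\in v$, with $u_i\in U$. Then $\kk_i+\mathfrak u\supseteq\mathfrak l^{y_i}$. Since $v_L$ is transversal, $\kk_1+\kk_2+\mathfrak b_L+\mathfrak u$ contains $\mathfrak p$, and so it equals $\g$.
\end{proof}

\subsection{The smallest angle}

In this subsection and the next, $Z$ is an irreducible closed $G$-stable subset of a fibre of $X\to X/\!/G$.

\begin{lemma}\label{fixed}
Every $x\in Z(F)$ fixes a point of $\B\times E^c$. Hence, after conjugation by a central element of $G(F)$, $x$ stabilizes $\B$ and $M\neq\emptyset$.
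\end{lemma}

\begin{proof}
Let $G.z$, with $z\in X(k)$, be the closed orbit in the fibre. By the Hilbert--Mumford theorem \cite[1.4]{Ke} over $F$, we may conjugate $x$ so that $\lim_{s\to0}\mu(s).x=z$ for some cocharacter $\mu$. The coordinates of $\mu(s).x$ are polynomials in $s$ with constant terms in $k$. So $\mu(s).x\in X(R)$ if $s$ has large valuation, and this point fixes $o$.
\end{proof}

For $x\in X(k)$, let $\Delta^{x_i}$ and $\Delta^x$ be the fixed sets in $\Delta$. The distance to the empty set is taken to be $\pi$. A \emph{test triple} for $Z$ is a triple $(x,i,\xi)$ with
$$
x\in Z(k),\qquad\xi\in\Delta^{x_i},\qquad d(\xi,\Delta^x)\geq\pi/2.
$$
Its angle is the smaller of $\pi/2$ and $d(\xi,\Delta^{x_j})$, where $j\neq i$. This is a positive number. Let $\phi(Z)$ be the infimum of these angles, and put $\phi(Z)=\pi$ if there is no test triple.

The infimum is attained. Indeed, we may assume that $\xi$ lies in a fixed closed chamber. The three fixed sets are subcomplexes of the barycentric subdivision of $\Delta$. On the chamber, the distance to a simplex of this subdivision equals the distance to a simplex in one fixed apartment, as one sees by retracting. So the three distance functions range over a finite set of continuous functions as $x$ varies, and we conclude by compactness.

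\begin{proposition}\label{angle}
Let $\phi=\phi(Z)$, and let $x\in Z(F)$ stabilize $\B$, with $M\neq\emptyset$. If $\phi=\pi$, then $M_1=M_2$. Otherwise
\begin{equation}\label{ineq}
d(q,M_j)\geq\sin\phi\cdot d(q,M)\qquad(q\in M_i,\ j\neq i),
\end{equation}
and there is a principal datum of angle $\phi$ such that $\Omega$ meets $Z$.
\end{proposition}

\begin{proof}
Let $q\in M_i\setminus M$. Conjugating by $G'(F)$, we may assume that the point of $M$ nearest to $q$ is $o$. Then $x\in Z(R)$; let $\bar x\in Z(k)$ be its reduction. The direction $\xi$ of $[o,q]$ is fixed by $\bar x_i$. By (B2), every point of $\Delta^{\bar x}$ is the direction of a segment contained in $M$. Such a segment makes an angle at least $\pi/2$ with $[o,q]$. So $(\bar x,i,\xi)$ is a test triple, and in particular $\phi\neq\pi$.

If $a\in M_j$ and $a\neq o$, the direction of $[o,a]$ lies in $\Delta^{\bar x_j}$. It therefore makes an angle at least $\phi$ with $\xi$. By comparison with the Euclidean plane, $d(q,a)\geq\sin\phi\cdot d(q,o)$. This proves (\ref{ineq}).

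Now take a test triple of angle $\phi$, say $(x,1,\xi_1)$, and regard $\xi_1$ as a unit vector in the cone over $\Delta$. Then $d(\xi_1,M)=1$. Put $c=\cos\phi$. The cone contains a point $\xi_2\in M_2$ with $d(o,\xi_2)=c$ and $d(\xi_1,\xi_2)=\sin\phi$. By (\ref{ineq}), $\xi_2=\pr_2\xi_1$.

We claim that $\pr_1\xi_2=c^2\xi_1$. Let $\gamma:[0,r]\to M_1$ be a unit speed geodesic starting at $\xi_1$. For small $s$, (\ref{ineq}) gives
$$
d(\gamma(s),\xi_2)\geq\sin\phi\cdot d(\gamma(s),M)\geq(1-s)\sin\phi,
$$
with equality at $s=0$. The function $d(\gamma(s),\xi_2)^2-s^2$ is convex, and its right derivative at $0$ is thus at least $-2\sin^2\phi$. Hence
$$
d(\gamma(r),\xi_2)^2\geq\sin^2\phi-2r\sin^2\phi+r^2\geq c^2\sin^2\phi.
$$
The point $c^2\xi_1\in M_1$ attains this bound, which proves the claim.

It remains to choose tori. We write $P_\mu$ for the stabilizer of any point $\mu$ of the cone. By (I2), there is an $x_2$-stable maximal torus $T_2$ in $P_{\xi_1}\cap P_{x_2\xi_1}$. Its apartment contains $\xi_1$, $x_2\xi_1$ and their midpoint $\xi_2$. Similarly there is an $x_1$-stable maximal torus $T_1$ whose apartment contains $\xi_1$ and $\xi_2$: choose it in $P_{\xi_2}\cap P_{x_1\xi_2}$ if $c>0$, and in $P_{\xi_1}$ if $c=0$.

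Conjugating $x$, we may assume $T_2=T$. Then $T_1=hTh^{-1}$ with $h\in P_{\xi_1}\cap P_{\xi_2}$. The pair $(h^{-1}.x_1,x_2)$ and the vector $\xi_1$ form a principal datum of angle $\phi$. Since $h\in P$, we have $x\in\Omega$.
\end{proof}

\subsection{Rigidity}

\begin{proposition}\label{rigid}
Consider a principal datum of angle $\phi=\phi(Z)$ such that $\Omega$ meets $Z$.
\begin{itemize}
\item[(a)] $\rho(Z\cap\Omega)$ lies in finitely many fibres of $Y\to Y/\!/L$.
\item[(b)] For every $y\in Y$, $Z\cap\rho^{-1}(y)$ is a finite union of $U$-orbits.
\item[(c)] If $y\in\rho(Z\cap\Omega)$, then $\phi(\overline{L.y})\geq\phi$, the left side being computed in $Y$. All angles of $n_2n_1$ on $E'\cap E^c_L$ are at least $2\phi$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $x\in(Z\cap\Omega)(F)$ and $y=\rho(x)$. By Lemmas \ref{normal} and \ref{fixed}, we may conjugate by $U(F)$ and by a central element so that
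$$
x=(u.y_1,y_2),\qquad u\in V(F),\qquad M\neq\emptyset.
$$
If $y\in Y(k)$, then $x$ already fixes $0\in E^c$, and no central element is needed.

The $y_i$ stabilize $\B_L$ and preserve its metric splitting $\B_L=\Pi\times\B^\perp$. On $\Pi$ they act as affine involutions with linear parts $n_i$. The product $y_2y_1$ has a unique fixed point in $\Pi$, which is fixed by both $y_i$. We take it as the origin.

Let $z_0,z_1,\ldots$ be an alternating sequence for $y$ in $\B^\perp$, and put $\delta_j=d(z_j,z_{j+1})$. We shall prove that
\begin{equation}\label{rate}
\delta_j\leq c^j\delta_0/\sin\phi\qquad(j\geq1).
\end{equation}
Put $\mu_0=\xi_1$, $\mu_1=\xi_2$ and $\mu_{j+2}=c^2\mu_j$. For $s\geq0$, the points $q_j=(s\mu_j,z_j)$ form an alternating sequence for $y$ in $\B_L$. We write $D(q)=d(q,M)$.

\smallskip
\emph{The case $c=0$.} For large $s$, $u$ fixes $q_0$, so $q_0\in M_1$. Its projection onto $M_2$ is $q_1=(0,z_1)$. By (\ref{pyth}) and (\ref{ineq}),
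$$
D(q_1)^2\leq D(q_0)^2-d(q_0,q_1)^2\leq0,
$$
so $q_1\in M$. Since $y_1$ normalizes $U$ in this case, $x_1\in U(F)y_1$. By (B3), $y_1$ fixes $q_1$. Thus $z_j=z_1$ for $j\geq1$, which is (\ref{rate}).

\smallskip
\emph{The case $c>0$.} By (\ref{V}) and (B3), any finite number of the $q_j$ are fixed by $u$ when $s$ is large. They then form the beginning of an alternating sequence for $x$.

Let $a\in M$ and $z\in\B^\perp$. The function $d(a,(s\xi_i,z))-s|\xi_i|$ is non-increasing in $s$, and its limit $b_i$ does not depend on $z$. Apply (\ref{pyth}) to $q_0$ and to $q_1$, and compare the terms of order $s$. We get $b_1\geq cb_2$ and $b_2\geq cb_1$. Since $c<1$, it follows that $b_1,b_2\geq0$. Therefore
$$
e_j:=D(q_j)^2-s^2c^{2j}\geq0.
$$
We have $d(q_j,q_{j+1})^2=s^2c^{2j}(1-c^2)+\delta_j^2$. So, for large $s$, (\ref{ineq}) and (\ref{pyth}) give respectively
\begin{equation}\label{ej}
(1-c^2)e_j\leq\delta_j^2,\qquad e_{j+1}\leq e_j-\delta_j^2.
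\end{equation}
Hence $e_{j+1}\leq c^2e_j$, and $\delta_j^2\leq e_j\leq c^{2j}\delta_0^2/(1-c^2)$. This is (\ref{rate}).

\smallskip
(a) By (\ref{rate}) and completeness, the $z_j$ converge to a point fixed by $y_1$ and $y_2$. So $y$ is $L(F)$-conjugate to a point of $Y(R)$, and $f(\rho(x))\in R$ for all $f\in k[Y]^L$. This holds for every $x\in(Z\cap\Omega)(F)$. We conclude by (\ref{bounded}), applied to finitely many generators of $k[Y]^L$.

\smallskip
(b) Let $y\in Y(k)$, and choose $z_0$ with $(0,z_0)=o$, so that $\delta_0=0$. We show that $x$ fixes a point of $U(F).o$. If $c=0$, we have seen that $q_1=o$ lies in $M$.

If $c>0$, then $e_0=0$ by (\ref{ej}). So $d(a,s\xi_1)=s$ for some $a\in M$ and some $s$. Since $b_1\geq0$, this equality persists for all larger $s$. Write $a=u'a'$, with $u'\in U_{\xi_1}(F)$ and $a'\in\B_{L_{\xi_1}}$. For large $s$, $u'$ fixes $s\xi_1$, so $d(a',s\xi_1)=s$. Now $\B_{L_{\xi_1}}$ is a metric product with $\mathbb R\xi_1$ as a factor. Hence $a'=o$, and $a=u'o$.

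Thus every $F$-point of $Z\cap\rho^{-1}(y)$ is $U(F)$-conjugate to an $R$-point of the closed subvariety $\rho^{-1}(y)$ of $X$. By (\ref{bounded}), the morphism of Lemma \ref{normal} has finite image on $Z\cap\rho^{-1}(y)$.

\smallskip
(c) Suppose that $\phi'=\phi(\overline{L.y})<\pi/2$. By Proposition \ref{angle} for $Y$, there is a principal datum of angle $\phi'$ whose variety $\Omega'$ meets $\overline{L.y}$. Since $L.\Omega'$ is open, it contains $y$. Conjugating by $L$, we may put $y$ in the form given by Lemma \ref{normal} for $\Omega'$. By (\ref{V}), the alternating projections for $y$ then carry $\xi'_1$ successively to
$$
\xi'_2,\quad\cos^2\phi'\cdot\xi'_1,\quad\cos^2\phi'\cdot\xi'_2,\quad\ldots
$$
These points lie in $E'_L\subseteq\B^\perp$, and the steps have lengths $\cos^j\phi'\sin\phi'$. By (\ref{rate}), $\phi'\geq\phi$.

Finally, suppose that $n_2n_1$ has an angle $2\psi<\pi$ on the orthogonal complement of $\Pi$ in $E'\cap E^c_L$. The corresponding subspace contains a vector $\mu\neq0$ fixed by $n_1$, and $\pr_1\pr_2\mu=\cos^2\psi\cdot\mu$. The same argument gives $\psi\geq\phi$.
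\end{proof}

\subsection{The induction}

We first deal with the case where there is no test triple.

\begin{lemma}\label{base}
If $\phi(Z)=\pi$, then $Z$ is a single orbit. For $x\in Z$, the elements $x_1$ and $x_2$ induce the same automorphism of $G'$.
\end{lemma}

\begin{proof}
Let $x\in Z(k)$ and $K_i=C_{G'}(x_i)^\circ$. For $h\in K_1(F)$ we have $ho\in M_1=M_2$, so $h^{-1}.x_2\in X_2(R)$. By (\ref{bounded}), $K_1$ centralizes $x_2$. By symmetry $K_1=K_2$; call this group $K$.

Let $S$ be a maximal torus of $K$, and let $T'=C_{G'}(S)$, a maximal torus of $G'$ by (I3). On $X_*(T')\otimes\mathbb R$, the $x_i$ are orthogonal involutions with the same fixed space $X_*(S)\otimes\mathbb R$. So $x_2x_1$ centralizes $T'$, and acts by a scalar on each root space. It acts trivially on $\kk$ and on $\g'/\kk$, so these scalars are $1$. Hence $x_2x_1$ centralizes $G'$.

It follows that $\dim C_G(x)=\dim K+e$, where $e$ is the dimension of the subspace of $E^c$ fixed by $x_1$ and $x_2$. This number does not depend on $x\in Z$. So all orbits in $Z$ are closed, and a fibre contains only one closed orbit.
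\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
We argue by induction on $\dim G$. By Noetherian induction, it suffices to show that every $Z$ as above has a dense orbit. If $\phi(Z)=\pi$, this is Lemma \ref{base}.

Otherwise take the datum given by Proposition \ref{angle}. By Proposition \ref{rigid}(a) and induction, $\rho(Z\cap\Omega)$ consists of finitely many $L$-orbits. By Proposition \ref{rigid}(b), $Z\cap\Omega$ consists of finitely many $P$-orbits. So the non-empty open subset $Z\cap G.\Omega$ of $Z$ consists of finitely many $G$-orbits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Z=\overline\O$ and $\phi=\phi(Z)$. We prove by induction on $\dim G$ that there is a transversal cell $v$, meeting $\O$, which satisfies (c) and the following two conditions:
\begin{itemize}
\item[(i)] every $B$-orbit in $v$ has codimension at most $\codim_X\O$ in $v$;
\item[(ii)] all angles of $w=w(v)$ on $E'$ are at least $2\phi$.
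\end{itemize}
This is sufficient. Indeed, if an orbit $\O'$ meets $v$, then $\O'\cap v$ has pure codimension $\codim_X\O'$ in $v$, so (i) gives (b). For $\O'=\O$, it shows that every $B$-orbit in $\O\cap v$ is dense in a component, and this gives (a). We are free to replace $B$ by any Borel subgroup containing $T$.

\smallskip
Suppose first that $\phi=\pi$, and keep the notation of Lemma \ref{base}. Choose $x\in\O$ with $x_1\in\tilde N$ and $B.x_1$ open in $X_1$. Then $x_2\in\tilde N$ and $B.x_2$ is open in $X_2$. Let $v$ be the open cell, which is transversal. The element $w$ is trivial on $E'$. Thus (ii) holds and $\hl(w)=0$.

Since $BK$ is dense in $G$, the orbit $B.x$ is open in $\O$. For every $x'\in v$ we have
$$
\dim C_B(x')\leq\dim C_{B\cap G'}(x'_1)+e=\dim C_B(x).
$$
This gives (i). Put $A_i=(1-w_i)E^c$. Then
$$
\dim X_i=\dim G'/K+\dim A_i,\qquad\dim\O=\dim G'/K+\dim(A_1+A_2).
$$
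Hence $2\dim\O-\dim X=\dim(A_1+A_2)-\dim(A_1\cap A_2)$. The fixed space of $w$ in $E^c$ is the direct sum of $A_1\cap A_2$ and the orthogonal complement of $A_1+A_2$. So this number is $\rk(1-w)$, and (c) holds.

\smallskip
Suppose now that $\phi\leq\pi/2$, and take the datum given by Proposition \ref{angle}. As $G.\Omega$ is open, $\Omega$ meets $\O$. As we saw in the previous proof, $\O\cap\Omega$ consists of finitely many $P$-orbits. Choose $x$ such that $P.x$ is open in $\O\cap\Omega$, and put $\O_L=L.\rho(x)$.

By Lemma \ref{normal} and Proposition \ref{rigid}(b), $\dim P.x=\dim U+\dim\O_L$. Transversality then gives
\begin{equation}\label{codim}
\codim_X\O=r+\codim_Y\O_L,\qquad r=\dim\Omega-\dim Y-\dim U.
\end{equation}
Let $v_L$ be the cell of $Y$ given by induction for $\O_L$. Take $B=B_LU$ and $v=\rho^{-1}(v_L)$. By Lemma \ref{induce}, $v$ is a transversal cell. It meets $\O$, and $\dim v=\dim v_L+r+\dim U$. Since $U$ acts freely, every $x'\in v$ satisfies
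$$
\dim B.x'\geq\dim U+\dim B_L.\rho(x').
$$
So (i) follows from (\ref{codim}) and induction.

The element $w=w(v_L)$ acts on $E^c_L$ as $n_2n_1$. Hence (ii) follows from Proposition \ref{rigid}(c) and induction. A root $\alpha\notin\Phi_L$ is non-zero on $\Pi\subseteq E_{2\phi}$, so (ii) gives $\theta_w(\alpha)=2\phi$. Writing $\hl_L$ for the function (\ref{hl}) of $L$, we obtain
$$
\hl(w)=\hl_L(w)+N(1-\phi/\pi).
$$
On the other hand, (\ref{codim}) and Lemma \ref{count} give
$$
2\dim\O-\dim X=2\dim\O_L-\dim Y+N(1-\phi/\pi).
$$
Now (c) follows by induction.
\end{proof}

\section{Final remarks}

We translate Theorem \ref{main} to the flag variety. Fix $x\in\O$, and put
$$
Q_i=\{gB\mid g^{-1}.x_i\in v_i\}.
$$
This is an orbit of $C_G(x_i)$ in $G/B$. The $B$-orbits in $\O\cap v$ correspond to the $C_G(x)$-orbits in $Q_1\cap Q_2$, and (\ref{trans}) implies that $Q_1$ and $Q_2$ meet transversally.

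\begin{corollary}
Let $G$ be semisimple, $p\neq2$, and let $K_1$, $K_2$ be the fixed subgroups of two involutions of $G$. Then there are a $K_1^\circ$-orbit and a $K_2^\circ$-orbit in $G/B$ which meet transversally, in a non-empty finite union of orbits of $(K_1\cap K_2)^\circ$.
\end{corollary}

\begin{proof}
The isogeny to the adjoint group maps the three connected groups onto their analogues. So we may assume that $G$ is adjoint. Apply Theorem \ref{main} with $\tilde G=\operatorname{Aut}G$, and take the components of $Q_1$ and $Q_2$ through a common point.
\end{proof}

\begin{corollary}\label{GK}
Let $G$ be connected reductive, $p\neq2$, and let $K$ be the fixed subgroup of an involution $\sigma$. For every $g\in G$ there are $K$-orbits $Q_1$, $Q_2$ in $G/B$ such that:
\begin{itemize}
\item[(a)] $Q_1\cap gQ_2$ is a non-empty finite union of orbits of $K\cap gKg^{-1}$;
\item[(b)] if $Q_1$ meets $hQ_2$, with $h\in G$, then it does so transversally, and $\dim KhK\geq\dim KgK$;
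\item[(c)] $\dim KgK/K=\frac12(\hl(w)+\rk(1-w))$, where $w=w_2w_1\in W$, and $w_i\in W\sigma$ is the involution attached to $Q_i$.
\end{itemize}
\end{corollary}

\begin{proof}
Take $\tilde G=G\rtimes\langle\sigma\rangle$ and $X_1=X_2=G.\sigma\cong G/K$. The orbit of $(\sigma,g.\sigma)$ has dimension $\dim G/K+\dim KgK/K$.
\end{proof}

The possible values in (c) depend only on $W$. Table 1 lists them for $G_2$. It applies in every odd characteristic, including the bad prime $3$.

$$
\begin{array}{|c||c|c|c|}
\hline
w&\hl(w)&\rk(1-w)&\dim KgK/K\\
\hline\hline
1&0&0&0\\ \hline
\text{reflection}&5&1&3\\ \hline
-1&6&2&4\\ \hline
\text{order }3&8&2&5\\ \hline
\text{order }6&10&2&6\\ \hline
\end{array}
$$
\begin{center}Table 1: The dimension formula for $G_2/SO_4$.\end{center}

Over $\mathbb C$, the nilpotent orbits of a real form correspond to the $K$-orbits of nilpotent elements $e\in\g$ with $\sigma e=-e$ \cite{Sek}. For these the construction refines Lusztig's.

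\begin{proposition}
Let $k=\mathbb C$, let $G$ be semisimple, and let $e$ be as above. Let $w=w_2w_1$ be the element constructed in Section 3 for $g=\exp(e/2)$. Then $\dim G.e=\hl(w)+\rk(1-w)$. If $w$ has no eigenvalue $1$, then it has minimal length in its conjugacy class, and Lusztig's map \cite{L11} sends this class to the class of $\exp e$.
\end{proposition}

\begin{proof}
We have $(g.\sigma)\sigma=\exp e$, so $K\cap gKg^{-1}=C_K(e)$. Since $\dim G.e=2\dim K.e$ by \cite[Proposition 5]{KR}, the first claim follows from Corollary \ref{GK}.

If $w$ has no eigenvalue $1$, the induction ends with a torus. Let $\ell(w_i)$ be the number of positive roots made negative by $w_i$. Adding the first equality of Lemma \ref{count} over all steps, we get $\ell(w_1)+\ell(w_2)=|\Phi|-\hl(w)$. By \cite[\S5]{HN}, this is the minimal length in the class of $w$. Hence $\ell(w)=\ell(w_1)+\ell(w_2)$, and a conjugate of $\exp e$ lies in $Bw_2Bw_1B=BwB$. Its centralizer has dimension $|\Phi|-\hl(w)=\ell(w)$. We conclude by \cite[Theorem 0.7]{L11}.
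\end{proof}

\begin{remark}
Conjugacy classes are the second case of (H). Let $H$ be connected reductive, in any characteristic, and let $\tau$ interchange the factors of $G=H\times H$. Then $G.\tau\cong H$, and the cells are the products of two Bruhat cells, say those of $y_1$ and $y_2$. The orbit of $(h_1,h_2)$ corresponds to the conjugacy class $\mathcal C$ of $h_2h_1^{-1}$. Theorem \ref{main}(c) becomes
$$
\dim\mathcal C=\hl(y)+\rk(1-y),\qquad y=y_2y_1^{-1}.
$$
The element attached to a spherical class in \cite{Co} is an involution which fixes the roots of a standard Levi subgroup and makes all other positive roots negative. For such an element $\hl=\ell$, so this expression is the one in the dimension formula of \cite{Co}.

In this case Theorem \ref{finite} gives the finiteness of the number of unipotent classes of $H$. Lusztig \cite{L76} proved this in all characteristics using the characters of finite reductive groups, which we have not used.
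\end{remark}

\begin{remark}
Theorem \ref{main} shows that every orbit is reached. We have not shown that the cell determines the orbit, as it does for unipotent classes in \cite{L11}, and we make no claim about the closure order. When $p=2$, involutions not satisfying (H) are not covered.
\end{remark}

\section{Appendix}

Here we prove the two lemmas on principal data stated in Section 3.

\begin{proof}[Proof of Lemma \ref{normal}]
Put $H_i=C_U(y_i)$, so that $\rho^{-1}(y)\cong U/H_1\times U/H_2$. The map $(u_1,u_2)\mapsto u_2^{-1}u_1$ identifies the $U$-orbits with $H_2\backslash U/H_1$. It therefore suffices to find an affine subvariety $\Sigma\subseteq V$ such that multiplication
\begin{equation}\label{mult}
H_2\times\Sigma\times H_1\to U
\end{equation}
is an isomorphism.

Let $\chi_1,\ldots,\chi_m$ be the weights of $\Pi$ on $\mathfrak u$, ordered by increasing value at $\lambda$. Let $U^j$ be generated by the root subgroups of weights $\chi_j,\ldots,\chi_m$. These groups are normal in $P$, and $A_j=U^j/U^{j+1}$ is central in $U/U^{j+1}$. Multiplying the root subgroups of weight $\chi_j$ in a fixed order gives a section $s_j:A_j\to U^j$.

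The group $H_i\cap U^j$ is the centralizer of $y_i$ in $J=U^j\cap n_iU^jn_i^{-1}$. By (I2), its Lie algebra is $(1+y_i)\operatorname{Lie}J$. Since $\lambda-n_i\lambda$ is a positive multiple of $\eta_i$, its image $A_{j,i}$ in $A_j$ is as follows.
\begin{itemize}
\item If $\chi_j(\eta_i)>0$, then $J\leq U^{j+1}$, so $A_{j,i}=1$.
\item If $\chi_j(\eta_i)<0$, then $\operatorname{Lie}J$ contains the weight space of $\chi_j$, and $y_i$ carries this space into $\operatorname{Lie}U^{j+1}$. So $A_{j,i}=A_j$.
\item If $\chi_j(\eta_i)=0$, then $y_i$ acts on $J/(J\cap U^{j+1})=A_j$, and $A_{j,i}$ is the fixed subgroup. It is a direct factor of $A_j$. A complement is the subgroup of inverted elements if $p\neq2$, and the part belonging to $G_1$ in the second case of (H).
\end{itemize}
In each case $A_{j,i}$ is connected, and the map onto it is surjective on Lie algebras.

By (\ref{eta}), $\chi_j(\eta_i)>0$ for at least one $i$. Hence $A_j=A_{j,2}\times D_j\times A_{j,1}$ for a closed connected subgroup $D_j$. This subgroup is trivial unless both $\chi_j(\eta_1)\geq0$ and $\chi_j(\eta_2)\geq0$. So
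$$
\Sigma=s_1(D_1)\cdots s_m(D_m)\cong D_1\times\cdots\times D_m
$$
is contained in $V$.

Suppose that $u\in h_2s_1(d_1)\cdots s_{j-1}(d_{j-1})U^jh_1$, with $h_i\in H_i$ and $d_l\in D_l$. Since $A_j$ is central in $U/U^{j+1}$, we can change $h_i$ by an element of $H_i\cap U^j$, and choose $d_j$, so that the same holds with $j+1$ in place of $j$. The element $d_j$, and the changes modulo $U^{j+1}$, are uniquely determined. By induction on $j$, the map (\ref{mult}) is bijective. The same filtration shows that its differential at the identity is surjective. So it is birational, and it is an isomorphism by Zariski's main theorem.
\end{proof}

\begin{proof}[Proof of Lemma \ref{count}]
If $c=0$, then $\ell_1=0$ and $\ell_2=N/2$. Let $c>0$, and put $w=n_2n_1$. The arc from $n_1\lambda$ through $\lambda$ to $n_2\lambda=wn_1\lambda$ has angle $2\phi$. Exactly $\ell_1+\ell_2$ of the $N/2$ pairs $\pm\alpha$ outside $\Phi_L$ vanish on it, each of them once. If $w$ has order $m$ on $\Pi$, the $m$ translates of this arc go $m\phi/\pi$ times around the circle. In each turn every pair vanishes twice. Hence $m(\ell_1+\ell_2)=Nm\phi/\pi$.

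Let $h_i=\dim C_U(n_i)$, and consider the fixed vectors of $n_i$ in $\g/\mathfrak l$. The roots positive on both $\lambda$ and $n_i\lambda$ contribute $h_i$ dimensions. The roots negative on both also contribute $h_i$, because if $n_i$ fixes $\alpha$ it acts on $\g_\alpha$ and $\g_{-\alpha}$ by inverse scalars. The remaining $2\ell_i$ roots are interchanged in pairs and contribute $\ell_i$. Therefore
$$
\dim X_i-\dim L.n_i=N-2h_i-\ell_i,\qquad\dim P.n_i-\dim L.n_i=N/2-h_i.
$$
So $2\dim P.n_i=\dim X_i+\dim L.n_i+\ell_i$, and we add over $i=1,2$.
\end{proof}

\end{document}
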